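\documentclass[12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ind}{\operatorname{ind}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bR}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\ity}{\infty}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Optimal bounds for the index at infinity]{Optimal bounds for the index at infinity of real polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14P25, 58K05, 14H20}
\keywords{real polynomials, index of the gradient, branches at infinity}

\begin{abstract}
We find the optimal form of the Monsalve--Tib\u ar upper bound for the index at infinity of the gradient of a real polynomial in two variables. The new bound is attained for all values of the local invariants which occur in it. For every degree $d\ge3$ we also compute the largest index of a polynomial whose fibres have a single real point at infinity. It equals $d-\sqrt{8d}+O(1)$, whereas the previous upper bound was $d-3$.
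\end{abstract}

\maketitle

\section{Introduction}

Let $f:\bR^2\to\bR$ be a polynomial of degree $d\ge2$ with finitely many critical points. Its \emph{index at infinity} $\ind_\ity f$ is the winding number of the gradient along a large circle. For a Morse function this is the number of extrema minus the number of saddles. Let $f_d$ be the leading form of $f$, let $d_p$ be its order at a point $p$ of the real line at infinity $L^\ity$, and let $d_{Re}=\sum_p d_p$. Let $\cL_f\subset L^\ity$ be the set of points which lie in the closure of some real fibre of $f$.

Durfee \cite{Du} proved that $\ind_\ity f\le\max\{1,d-3\}$ and that
\begin{equation}\label{eq:durfee}
\ind_\ity f\le 1+d_{Re}-2|\cL_f|.
\end{equation}
He pointed out how far his bounds were from the known examples, whose index is about $d/3$. S\k{e}kalski \cite{Se} later expressed the index through the real branches at infinity of the fibres. Monsalve and Tib\u ar \cite[Theorem 5.1]{MT} sharpened \eqref{eq:durfee} by means of the \emph{Milnor curve} $\{xf_y-yf_x=0\}$:
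\begin{equation}\label{eq:MT}
\ind_\ity f\le 1+d_{Re}-2|\cL_f|-\sum_{f_d(p)=0}\Bigl(\frac12\Bigl\lfloor\frac{\rho_p-1}{2}\Bigr\rfloor+\deg S_p+\deg K_p\Bigr).
\end{equation}
Here a negative floor is read as $0$, and $\rho_p$ is the number of distinct tangent lines of the real Milnor branches at $p$. The term $\deg S_p$ counts the real branches which are singular or tangent to $L^\ity$, and $\deg K_p$ counts the non-real ones.\footnote{In \cite{MT}, $S_p$ and $K_p$ are sets of tangent lines with multiplicities. We count a line once for each branch of the relevant kind, as in the proof given there. Its full multiplicity in the tangent cone cannot be used: \S\ref{ss:sharp} yields a polynomial of index $1$ with $\cL_f=\{p\}$, $d_{Re}=3$ and a Milnor branch of multiplicity $2$ at $p$.} They also treated separately the case $|\cL_f|=1$, in which \eqref{eq:durfee} is weakest, and obtained $\ind_\ity f\le d-3$ for $d\ge3$ \cite[Theorem 5.5]{MT}.

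We replace both results of \cite{MT} by optimal ones. For a Milnor branch $\beta$ at $p$, let $\nu(\beta)$ be its intersection number with $L^\ity$. Repeating the branches according to their multiplicity in $xf_y-yf_x$, we set
\[
\sigma_p=\sum_{\beta\text{ real}}(\nu(\beta)-1),\qquad \kappa_p=\sum_{\beta\text{ non-real}}\nu(\beta).
\]
Let $\e_p=1$ if $\rho_p$ is even and $\sigma_p=0$, and $\e_p=0$ otherwise. Theorem \ref{t:gap} states that
\begin{equation}\label{eq:new}
\ind_\ity f\le 1+\sum_{p\in\cL_f}d_p-2|\cL_f|-\sum_{p\in\cL_f}\bigl(\rho_p-1+\e_p+\sigma_p+\kappa_p\bigr),
\end{equation}
and that \emph{equality occurs for every possible collection of numbers $(d_p,\rho_p,\sigma_p,\kappa_p)_{p\in\cL_f}$}. Inequality \eqref{eq:new} implies \eqref{eq:MT}, because $\sigma_p\ge\deg S_p$, $\kappa_p\ge\deg K_p$, and the summand of \eqref{eq:MT} at $p$ is less than $d_p$. The coefficient of $\rho_p$ is now $1$, against $\frac14$ in \eqref{eq:MT} and $\frac12$ in the variant \cite[Corollary 5.4]{MT}. It also follows that \eqref{eq:durfee} is attained for all multiplicities $d_p$.

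The extremal polynomials for \eqref{eq:new} may have large degree, and prescribing the degree is a harder problem. Theorem \ref{t:one} solves it for one point at infinity. \emph{If $d\ge3$ and $\binom j2\le d<\binom{j+1}2$, then the largest index of a polynomial of degree $d$ with $|\cL_f|=1$ is}
\begin{equation}\label{eq:I}
I(d)=\begin{cases} d+4-2j&\text{if } d\le \frac12j^2-4\ \text{ or }\ d=6,\\ d+3-2j&\text{otherwise.}\end{cases}
\end{equation}
Thus $I(d)=d-\sqrt{8d}+O(1)$, and the value $d-3$ is reached only for $d\le5$. The function $I$ is not monotone:
\[
\begin{array}{c|cccccccccccccc}
d&3&4&5&6&7&8&9&10&11&12&13&14&15&16\\ \hline
I(d)&0&1&2&2&2&3&4&3&4&5&6&7&6&7
\end{array}
\]
We do not address the corresponding question in fixed degree for $|\cL_f|\ge2$.

In Section \ref{s:channels} we distribute the index among the ``channels'' in which $f$ stays bounded. This is a local form of the formulas of Durfee and S\k{e}kalski. The weight of a channel can be computed with any family of curves which sweeps it, and in Section \ref{s:pencils} four pencils of lines give four different bounds. Section \ref{s:gap} proves \eqref{eq:new} and its optimality. Section \ref{s:one} proves the upper bound \eqref{eq:I}, and Section \ref{s:examples} constructs the polynomials which attain it.

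\section{Index at infinity via channels}\label{s:channels}

Suppose that $f$ is a polynomial in one linear form. Then it has no critical points, $\ind_\ity f=0$, $\cL_f=\{p\}$, and there is no real Milnor branch at $p$. Both upper bounds hold in this case, and we exclude it from now on.

\subsection{Arcs and channels}
An \emph{arc} is a half-branch at infinity of a real algebraic curve. Arcs are cyclically ordered, and two distinct arcs bound two sectors. Each arc has a limit point $p\in L^\ity$ and a tangent line at $p$. If $p=[1:0:0]$, the tangent is $L_c:=\{y=c\}$ when $y\to c$ along the arc, and it is $L^\ity$ when $|y|\to\ity$.

\begin{definition}
Two arcs along which $f$ is bounded are equivalent if they coincide, or if $f$ is bounded on one of the two sectors between them. An equivalence class is called a \emph{channel}.
\end{definition}

The function $f$ is bounded on only finitely many lines through the origin, and on only finitely many lines of a given direction. Hence all the arcs of a channel have the same limit point and the same tangent.

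Let $C_\tau$, $\tau\to0^+$, be either the circles of radius $1/\tau$ about the origin or one of the families of lines listed in Section \ref{s:pencils}. A \emph{section} is a semialgebraic germ $\tau\mapsto\gamma(\tau)\in C_\tau$. Sections are ordered by their position on $C_\tau$. An \emph{interval} is a maximal convex set of sections along each of which $f$ is bounded. An interval consisting of arcs is a channel. For the circles, the intervals are exactly the channels.

A section $\gamma$ is \emph{turning} if $\gamma(\tau)$ is a strict local extremum of $f_{|C_\tau}$. Then $f$ is not constant along $\gamma$, since otherwise $\gamma$ would consist of critical points of $f$. We set $\sgn\gamma=+1$ if $\gamma$ consists of maxima and $f(\gamma(\tau))$ decreases as $\tau\to0$, or if it consists of minima and $f(\gamma(\tau))$ increases. Otherwise we set $\sgn\gamma=-1$.

\subsection{Weights}
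For an interval $J$ and $\lambda\in\bR$, let $n_J(\lambda)$ be the number of sections in $J$ along which $f\equiv\lambda$. The \emph{weight} of $J$ is
\[
\omega(J):=\int_\bR n_J\,d\chi,
\]
where $\chi$ is the additive Euler characteristic, equal to $1$ on a point and to $-1$ on an open interval. By its definition, the weight of a channel does not depend on the family $C_\tau$.

\begin{lemma}\label{l:weight}
One has $\omega(J)=-1+\sum\sgn\gamma$, the sum being taken over the turning sections in $J$.
\end{lemma}

\begin{proof}
The turning sections cut $J$ into pieces on which $f$ is strictly monotone. By the intermediate value theorem, the constants taken by $f$ along the sections of one piece form a possibly empty real interval $E$, and each is taken once. An end of the piece which is an end of $J$ gives an infinite end of $E$. An end which is a turning section $\gamma$ gives the end $\lim f_{|\gamma}$ of $E$, which is closed if $\sgn\gamma=1$ and open otherwise. Now $\chi(E)$ is obtained by counting $\frac12$ for a closed end and $-\frac12$ for an open end. This remains true if the two ends coincide, since the two signs cannot then both be negative. Summing over the pieces gives the formula.
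\end{proof}

\begin{proposition}[cf.\ \cite{Du}, \cite{Se}]\label{p:index}
One has $\ind_\ity f=1+\frac12\sum_T\omega(T)$, where $T$ runs over the channels.
\end{proposition}

\begin{proof}
Durfee's formula (\cite[\S3]{Du}, \cite[Lemma 4.3]{MT}) states that $\ind_\ity f=1+\frac12\sum\sgn\gamma$, where $\gamma$ runs over all the turning sections of the circles. Between two consecutive channels, $f$ has constant sign and $|f|\to\ity$ along every arc. The turning sections there are alternately maxima of $|f|$, of sign $-1$, and minima of $|f|$, of sign $+1$. The first and the last are maxima, so the signs add up to $-1$, and we conclude by Lemma \ref{l:weight}. If there is no channel, the signs cancel.
\end{proof}

For $p\in L^\ity$ and a real line $L$ through $p$, let $\ind_L$ be half the total weight of the channels tangent to $L$ at $p$. Let $\ind_p:=\sum_L\ind_L$. The proof of Lemma \ref{l:weight} shows that each channel contains arcs of fibres, so that
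\begin{equation}\label{eq:sum}
\ind_\ity f=1+\sum_{p\in\cL_f}\ind_p .
\end{equation}
Each $\ind_L$ is an \emph{integer}, because a real branch of a fibre at $p$ consists of two arcs with the same tangent line.

\section{Pencils of lines and local bounds}\label{s:pencils}

Let $p=[1:0:0]$. We write
\[
f=P(y)x^k+\text{lower powers of }x,\qquad m:=\deg P,\qquad t:=d-k-m\ge0,
\]
where $k\ge1$, and we denote by $m_c$ the multiplicity of a root $c$ of $P$. We use the following families of lines with coordinate $X$. Each has two \emph{sides}, according to the sign.
\[
\begin{array}{llll}
(V)&(x,y)=(\pm1/\tau,X),\qquad&(H_c)&(x,y)=(X,c\pm\tau),\\[2pt]
(O)&(x,y)=(\pm X/\tau,X),&(H_\ity)&(x,y)=(X,\pm1/\tau).
\end{array}
\]
In $(O)$ we shall only use intervals on which $X$ is unbounded.

\subsection{Discs}
On one side of such a family, the sections are the elements of the real closed field $K$ of algebraic real Puiseux series in $\tau$, and $f$ becomes a non-constant polynomial $\varphi\in K[X]$. Let $J$ be an interval and $\phi\in J$. Let $s$ be the least rational number for which all the coefficients of $\varphi(\phi+\tau^sZ)$ are bounded. Then
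\[
\varphi(\phi+\tau^sZ)=H(Z)+o(1),\qquad H\in\bR[Z],\qquad m(J):=\deg H\ge1.
\]
We call $D_J:=\{X\in K[i]: X-\phi=O(\tau^s)\}$ the \emph{disc} of $J$, and $\tau^s$ its radius.

If $s'<s$, then $\varphi(\phi+z\tau^{s'})$ is unbounded for all but finitely many $z\in\bR$. Hence $J=D_J\cap K$. Two discs which meet are nested, so distinct intervals have disjoint discs. By the Newton polygon, as in \cite{KL}, the disc $D_J$ contains $m(J)$ roots of $\varphi-\lambda$ for every $\lambda\in\bR$, and $m(J)-1$ roots of $\varphi'$, counted with multiplicity. Lemma \ref{l:weight} therefore gives
\begin{equation}\label{eq:disc}
\omega(J)\le m(J)-2,
\end{equation}
with equality if and only if $J$ contains $m(J)-1$ turning sections of sign $+1$.

\begin{lemma}\label{l:count}
Let $U\subset K[i]$ be stable under complex conjugation, and suppose that each disc is contained in $U$ or disjoint from it. If $U$ contains exactly $n\ge1$ roots of $\varphi$, then $\sum_{J\subset U}\omega(J)\le n-2$. If this sum is non-empty and at least $n-3$, then it has a single term, and $m(J)=n$.
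\end{lemma}

\begin{proof}
A root outside the discs is non-real. So $n-\sum_{J\subset U}m(J)$ is even and non-negative. In particular $n\ge2$ if the sum is empty. The claims now follow from \eqref{eq:disc}.
\end{proof}

\subsection{The contribution of a tangent line}

\begin{proposition}\label{p:local}\
\begin{enumerate}
\item[(a)] If $P(c)\ne0$, no channel is tangent to $L_c$. If $c$ is a real root of $P$, then $\ind_{L_c}\le\min\{m_c-2,\,k-1\}$.
\item[(b)] If $k\ge3$ and $m_c=k+2$, then $\ind_{L_c}<k-1$.
\item[(c)] If $t=0$, no channel is tangent to $L^\ity$ at $p$. If $t>0$ and $\cL_f=\{p\}$, then $\ind_{L^\ity}\le\min\{t,k\}-2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a). In $(V)$ we have $\varphi=\tau^{-k}(\pm P(X)+O(\tau))$. This proves the first claim. Lemma \ref{l:count}, applied to the set of series which tend to $c$, gives $\ind_{L_c}\le m_c-2$.

Now use $(H_c)$, where $\deg\varphi=k$. The arcs tangent to $L_c$ are the unbounded sections of the two sides, together with the two ends of $L_c$. On each side the bounded sections lie in a single interval $J_0$. If $f_{|L_c}$ is not constant, then $J_0$ contains no other sections, and the channels tangent to $L_c$ are the remaining intervals. In this case $\ind_{L_c}\le\max\{k-2,0\}$ by \eqref{eq:disc}.

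If $f_{|L_c}\equiv\lambda_0$, then the number of arcs of $f^{-1}(\lambda)$ tangent to $L_c$ equals $\sum_Jn_J(\lambda)$ for $\lambda\ne\lambda_0$, the sum being over both sides. For $\lambda=\lambda_0$ it is at most $2+\sum_Jn_J(\lambda_0)$. By Lemma \ref{l:count},
\begin{equation}\label{eq:line}
2\ind_{L_c}\le 2+\sum_J\omega(J)\le 2+2(k-2).
\end{equation}

(b). We may take $c=0$. Suppose that $\ind_{L_0}=k-1$. Then $f_{|L_0}\equiv\lambda_0$, and equality holds in \eqref{eq:line}. Hence, on each side, $m(J_0)=k$ and the roots $\gamma_1,\dots,\gamma_{k-1}$ of $f_x$ are turning sections of sign $+1$ in $J_0$. The disc of $J_0$ has centre $0$ and radius $|y|^{-(k+2)/k}$.

All the roots of $f_x$ are real for both signs of $y$, so they are Laurent series in $y$. Indeed, a real term with a fractional exponent would become non-real after a half-turn of $y$. As $(k+2)/k<2$, we get $\gamma_l=O(1/y)$. Consequently $f_x=kP(y)\prod_l(x-\gamma_l)=O(y^3)$ whenever $x=O(1/y)$.

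It follows that the gradient of $f$ is a constant vector $(0,b)$ along $L_0$, and that $f(\gamma_l,y)=\lambda_0+by+O(y^2)$. Here $b\neq0$, since the critical points are isolated. So, on a given side, $f$ varies in the same sense along all the $\gamma_l$. Two consecutive ones then have opposite signs, a contradiction.

(c). In $(O)$ the arcs tangent to $L^\ity$ at $p$ are the unbounded sections. The polynomial $\varphi=\tau^{-k}(\pm X^kP(X)+O(\tau))$ has degree $d$, so it has $k+m$ bounded and $t$ unbounded roots. Since $k\ge1$, no disc contains both bounded and unbounded series. This settles the case $t=0$, and Lemma \ref{l:count} gives $\ind_{L^\ity}\le t-2$ for $t>0$. If $\cL_f=\{p\}$, the channels tangent to $L^\ity$ are exactly the intervals of $(H_\ity)$. The same lemma then gives $\ind_{L^\ity}\le k-2$.
\end{proof}

\section{The optimal index gap}\label{s:gap}

Let $p\in\cL_f$. The leading form of $xf_y-yf_x$ is the angular derivative of $f_d$, so the Milnor curve meets $L^\ity$ at $p$ with multiplicity $d_p-1$. The number of real Milnor branches at $p$ is therefore
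\[
n_p=d_p-1-\sigma_p-\kappa_p .
\]
Clearly $\kappa_p$ is even, and either $1\le\rho_p\le n_p$ or $\rho_p=n_p=\sigma_p=0$. A quadruple $(d_p,\rho_p,\sigma_p,\kappa_p)$ of non-negative integers with these properties will be called \emph{admissible}. In this notation, \eqref{eq:new} takes the following form.

\begin{theorem}\label{t:gap}
For every polynomial $f$ with finitely many critical points,
\begin{equation}\label{eq:gap}
\ind_\ity f\le1+\sum_{p\in\cL_f}(n_p-\rho_p-\e_p).
\end{equation}
Conversely, let $\cL\subset L^\ity$ be a finite set, with an admissible quadruple assigned to each of its points. Then there is a polynomial $f$ with finitely many critical points which has $\cL_f=\cL$, $d_{Re}=\sum_{p\in\cL}d_p$ and the assigned invariants, and for which \eqref{eq:gap} is an equality.
\end{theorem}

\subsection{Proof of the inequality}
By \eqref{eq:sum} it suffices to show that $\ind_p\le n_p-\rho_p-\e_p$. After a rotation, $p=[1:0:0]$. Let $n_L$ be the number of real Milnor branches, and $\xi_L$ the number of channels, tangent to $L$ at $p$. The turning sections of the circles are arcs of the Milnor curve, so Lemma \ref{l:weight} gives $\ind_L\le n_L-\frac12\xi_L$. Since $\ind_L$ is an integer, and vanishes if $\xi_L=0$, we obtain
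\[
\ind_L\le n_L-1\qquad\text{whenever } n_L>0\text{ or }\xi_L>0 .
\]
Summing over $L$ gives $\ind_p\le n_p-\rho_p$. Equality requires that $n_L\ge1$ when $\xi_L>0$, and that $n_L\le1$ when $\xi_L=0$.

It remains to prove that $\rho_p$ is odd if equality holds and $\sigma_p=0$. In this case $n_{L^\ity}=0$, hence $\xi_{L^\ity}=0$. So some channel is tangent to a line $L_c$, and $P$ is not constant. We have $xf_y-yf_x=x^{k+1}(P'(y)+O(1/x))$. Since $\sigma_p=0$ and the non-real branches come in pairs, $n_{L_c}$ has the parity of the order of $P'$ at $c$.

If $P(c)\ne0$, then $n_{L_c}\le1$, so $n_{L_c}>0$ exactly when $P'$ changes sign at $c$. If $P(c)=0$, then $n_{L_c}>0$: for even $m_c$ this follows from the parity, and for odd $m_c$ from $\xi_{L_c}>0$. Thus $\rho_p$ is the number of local extrema of $|P|$ on $\bR$, which is odd. \qed

\subsection{Proof of the optimality}\label{ss:sharp}
We first build a model at each $p\in\cL$, in rotated coordinates in which $p=[1:0:0]$. Choose integers $n_0,\sigma_0,s$, and real numbers $c_1,\dots,c_s$ close to $1$, as follows.
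\begin{itemize}
\item If $\rho_p=0$, take $n_0=\sigma_0=s=0$.
\item If $\rho_p$ is even and $\sigma_p>0$, take $n_0=n_p-\rho_p+1$, $\sigma_0=\sigma_p-1$ and $s=\rho_p$. The $c_l$ are distinct, except that $c_1=c_2$.
\item Otherwise take $n_0=n_p-\rho_p+1$, $\sigma_0=\sigma_p$ and $s=\rho_p-1$, with distinct $c_l$.
\end{itemize}
Put $m_0=1+n_0+\sigma_0$ and
\[
P(y)=\int_0^y z^{m_0-1}(z^2+1)^{\kappa_p/2}\prod_{l=1}^s(z-c_l)\,dz .
\]
Then $\deg P=d_p$. Apart from $0$, the polynomial $P$ has no real root if $s$ is even, and a single simple one if $s$ is odd. This is clear when all the $c_l$ equal $1$, and it persists nearby.

Let $d\equiv\sum d_p\pmod 2$ be large, let $k=d-d_p$ and $b=\lfloor k/(m_0-\frac12)\rfloor$. The model is
\[
g_p=x^kP(y)+\alpha x^{k-1}y^{m_0}+\sum_{l=1}^{n_0}x^{e_l}y^l,\qquad e_l=k-b(m_0-l)-(n_0+1-l)^2,
\]
with a generic $\alpha\in\bR$. As $d\to\ity$, all the $e_l$ tend to infinity, and eventually $k<bm_0$.

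Choose a form $f_d$ whose real zeros are the points $p\in\cL$, with orders $d_p$, and whose other zeros are simple. Multiply each $g_p$ by a constant so that its coefficient of $x^ky^{d_p}$ agrees with that of $f_d$. For large $d$, all the monomials of all the models have degree at least $\sum(d_p+1)$. Hermite interpolation of binary forms, one degree at a time, then gives a polynomial $f$ with leading form $f_d$ such that $f\equiv g_p \pmod{y^{d_p+1}}$ in the coordinates of each $p$. Up to a constant factor,
\[
f=x^kP(y)+x^{k-1}P_1(y)+\cdots,\qquad xf_y-yf_x=x^{k+1}P'(y)+x^kP_1'(y)+\cdots .
\]
By the choice of $\alpha$, neither $P_1$ nor $P_1'$ vanishes at a non-zero root of $P'$. As $\deg P=d_p$, no branch at $p$ of a fibre or of the Milnor curve is tangent to $L^\ity$.

\smallskip\noindent\emph{The invariants.} The non-real roots of $P'$ give non-real Milnor branches with $\sum\nu=\kappa_p$. A simple root $c_l$ gives one real branch with $\nu=1$. The double root, if present, gives one real branch with $\nu=2$.

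For $x\to\ity$, $y\to0$, the Newton polygon of $f$ has vertices $(k,m_0),(e_{n_0},n_0),\dots,(e_1,1)$, and no edge has an interior lattice point. The polygon of $xf_y-yf_x$ is its translate by $(1,-1)$. So there are $n_0$ Milnor branches tangent to $L_0$, all real, with $\nu=\sigma_0+1,1,\dots,1$. Hence $f$ has the assigned invariants. In the same way, $\{f_y=0\}$ has $n_0$ branches tangent to $L_0$, and $\{f=0\}$ has $n_0+1$, including $L_0$ itself. All these branches are real and reduced. They lie in the region $|y|\le|x|^{-b}$, where $f=O(|x|^{k-bm_0})\to0$.

\smallskip\noindent\emph{The critical set.} If it were infinite, some $f-\lambda$ would have a multiple factor, hence a multiple branch at infinity. There is no such branch at a simple zero of $f_d$. There is none tangent to $\{y=c\}$ with $c\ne0$, because there $P'(c)\neq0$ or $P_1(c)\ne0$. A multiple branch tangent to $L_0$ would lie in $\{f_y=0\}$. This forces $\lambda=0$, and the branches of $\{f=0\}$ are reduced.

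\smallskip\noindent\emph{The index.} On each side of $(V)$ there is a single interval tangent to $L_0$, since one disc contains all the $m_0$ roots. These two intervals contain $2n_0+2$ arcs of $f^{-1}(0)$. Between two consecutive ones, $|f|$ has a maximum which tends to $0$. This yields $2n_0$ turning sections of sign $+1$, and they exhaust the arcs of $\{f_y=0\}$ tangent to $L_0$. Thus $\ind_{L_0}=n_0-1$. If $s$ is odd, the other real root of $P$ contributes $-1$. In every case $\ind_p=n_p-\rho_p-\e_p$. \qed

\section{A single point at infinity}\label{s:one}

\begin{theorem}\label{t:one}
Let $d\ge3$. Among the polynomials of degree $d$ with finitely many critical points and $|\cL_f|=1$, the maximum of $\ind_\ity f$ is the number $I(d)$ defined in \eqref{eq:I}.
\end{theorem}

\begin{proof}[Proof of the upper bound]
Let $\cL_f=\{[1:0:0]\}$ and keep the notation of Section \ref{s:pencils}. Suppose that $\ind_\ity f\ge d+4-2j$; this number is at least $1$. We must show that equality holds, and that $d=6$ or $d\le\frac12j^2-4$.

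Let $r$ be the number of distinct real roots of $P$. Put $\theta=1$ if $t>0$ and $\theta=0$ if $t=0$. Set
\[
A=k+1,\qquad B=r+1+\theta,\qquad S=A+2B .
\]
By \eqref{eq:sum} and Proposition \ref{p:local},
\begin{align}
\ind_\ity f&\le 1+(m-2r)+(t-2\theta)=d+4-S,\label{eq:a}\\
\ind_\ity f&\le 1+r(k-1)+\theta(k-2)=AB+3-S-\theta.\label{eq:b}
\end{align}
There is at least one channel, so $B\ge2$. If $k$ is odd, then $\varphi$ has a real root in $(H_\ity)$, so $\theta=1$. In particular \eqref{eq:b} excludes $k=1$. Together with \eqref{eq:a}, this gives $7\le S\le2j$. Note also that $AB\le\lfloor S^2/8\rfloor$.

\medskip\noindent\textbf{Case 1:} $S\le2j-1$.
The function $\lfloor S^2/8\rfloor+3-S$ is strictly increasing for $S\ge7$. Its value at $2j-1$ is $\binom j2+4-2j\le d+4-2j$. So \eqref{eq:b} forces $\ind_\ity f=d+4-2j$ and
\[
S=2j-1,\qquad\theta=0,\qquad AB=\tbinom j2=d,
\]
with $\ind_{L_c}=k-1$ for every real root $c$ of $P$. Then $m_c\ge k+1$ for these roots, while $m=d-k=r(k+1)+1$. Non-real roots come in pairs, so one real root has $m_c=k+2$. Proposition \ref{p:local}(b) gives $k=2$. Hence $B=j-2$ and $3(j-2)=\binom j2$. Since $B\ge2$, we get $j=4$ and $d=6$.

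\medskip\noindent\textbf{Case 2:} $S=2j$.
Here $k\ge3$ is odd, $\theta=1$, and \eqref{eq:a} is an equality. So all the roots of $P$ are real, $\ind_{L_c}=m_c-2$, and $\ind_{L^\ity}=t-2$. Proposition \ref{p:local} gives $m_c\le k+1$ and $t\le k$. Moreover
\[
AB-2-d=(k-t)+\sum_c(k+1-m_c).
\]
If this number is at least $2$, then $d\le AB-4\le\frac12j^2-4$, as required. Suppose that it is at most $1$, so that $t\ge k-1$ and $m_c\in\{k,k+1\}$ for all $c$. We shall compute the discriminant $\Delta(y,\lambda)$ of $f-\lambda$ with respect to $x$.

Fix a root $c$. By Lemma \ref{l:count}, on each side of $(V)$ the $m_c$ roots which tend to $c$ lie in a single disc. Its radius is then $\tau^{k/m_c}$. The mean of these roots lies in the disc and is a power series $c+O(\tau)$. As $k/m_c\le1$, the disc contains $c$. So $f(x,c+Zx^{-k/m_c})$ has bounded coefficients as $x\to+\ity$. This means that the coefficient $a_l(y)$ of $x^l$ in $f-\lambda$ vanishes at $c$ to order at least $lm_c/k$. In each monomial $\prod a_{l}$ of the discriminant the indices add up to $k(k-1)$. Hence $\Delta$ vanishes at $c$ to order at least $m_c(k-1)$, and $P^{k-1}$ divides $\Delta$.

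Since $\ind_{L^\ity}\ge k-3$, one side of $(H_\ity)$ has total weight at least $k-3$. This side has an interval $J$, because $k$ is odd. By Lemma \ref{l:count}, $J$ is its only interval and $m(J)=k$. The radius of $D_J$ is then $|y|^{-m/k}$. Thus, for every real $\lambda$, the roots $x_l$ of $f-\lambda$ satisfy
\[
\Delta=\pm P^{2k-2}\prod_{l\ne l'}(x_l-x_{l'})=O\bigl(|y|^{m(k-1)}\bigr).
\]
Therefore $\Delta=\Delta_0(\lambda)P(y)^{k-1}$ for some non-zero polynomial $\Delta_0$. As $\omega(J)\ge0$, the interval $J$ contains a turning section $\gamma$. We have $\Delta_0(f(\gamma))\equiv0$, so $f$ is constant along $\gamma$, which is impossible.
\end{proof}

\section{Examples: the extremal polynomials}\label{s:examples}

We complete the proof of Theorem \ref{t:one}. Our examples are based on substitutions of the type $u=xQ(y)$. The use of such expressions to produce extrema without saddles is well known; see \cite{DKMRW}, \cite[\S2]{Du} and \cite{So}. For $d=6$ the known polynomial $(xy^2-y-1)^2+(y^2-1)^2$ suffices \cite[\S2]{Du}. Its only critical points are two non-degenerate minima, and $y$ is bounded on its fibres.

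\subsection{Full lines}
Let $p=[1:0:0]$. For $L=L_c$ we put $n(L)=m_c$ and use the family $(V)$. For $L=L^\ity$ we use $(H_\ity)$ and put $n(L)=k-\deg_xf_d$, which is the number of roots with $x/y$ unbounded. We say that $L$ is \emph{full} if, on each side, some interval tangent to $L$ at $p$ contains $n(L)-1$ turning sections of sign $+1$. This notion makes sense without any assumption on the critical set.

\begin{lemma}\label{l:full}
Let $f_d$ be a positive power of $y$ times a form with distinct non-real linear factors. Suppose that all the roots of $P$ are real, and that all the lines with $n(L)\ge1$ are full, there being at least one. Then $f$ has finitely many critical points, $\cL_f=\{p\}$, and $\ind_\ity f=1+\sum_{n(L)\ge1}(n(L)-2)$.
\end{lemma}

\begin{proof}
The disc of the interval in the definition must contain all the $n(L)$ roots of $\varphi-\lambda$ tangent to $L$. The roots of $\varphi'$ in this disc are the given turning sections, along which $f$ is not constant. So $f-\lambda$ has no multiple branch at $p$. It has none at the simple zeros of $f_d$ either, hence it has no multiple factor, and the critical set is finite. The formula follows from \eqref{eq:sum} and the equality case of \eqref{eq:disc}.
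\end{proof}

Each of the following conditions ensures that a line is full.

\smallskip\noindent
(F1) \emph{On each side there are $n(L)$ arcs of $f^{-1}(0)$ tangent to $L$, and $f\to0$ between them.} The maxima of $|f|$ between consecutive arcs then have sign $+1$.

\smallskip\noindent
(F2) \emph{On each side there is an affine coordinate $Z$ on the lines $C_\tau$ such that the sections $Z=\mathrm{const}$ are tangent to $L$, $f$ is analytic in $(Z,\tau)$ up to $\tau=0$, and $f$ has $n(L)-1$ non-degenerate saddles on $\{\tau=0\}$ at which $f_{ZZ}\ne0$.} Through each saddle passes a turning section, along which
\[
f=\mathrm{const}+\frac{\det\operatorname{Hess}f}{2f_{ZZ}}\,\tau^2+O(\tau^3).
\]
Its sign is therefore $+1$.

\smallskip\noindent
(F3) \emph{$L=L_c$ and $f=Q(y)\,G\bigl(\alpha(y)Q(y)x+\alpha_0(y),y\bigr)$, where $c$ is a simple root of $Q$, $\alpha(c)\ne0$, and $G(\cdot,c)$ has $k$ simple real roots different from $\alpha_0(c)$.} Here $m_c=k+1$ and $f(x,c+Z/x)=x^{-1}(H(Z)+o(1))$, where $H$ has $k+1$ simple real roots. So (F1) applies.

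\subsection{Polynomials of index $d+3-2j$}
Let $k\ge2$ be even, $s\ge1$ and $0\le\mu\le k$, with $(s,\mu)\ne(1,0)$. Assume that
\begin{equation}\label{eq:mu}
\mu\le1\qquad\text{or}\qquad\mu(s+1)>k .
\end{equation}
Let $G(u,y)=G_1\cdots G_{k/2}$, where
\[
G_l=\begin{cases}(yu-1)^2+ly^{2s}(y^2-1)&\text{if }2l\le\mu,\\
u(yu-1)+ly^{2s+1}&\text{if }2l=\mu+1,\\
u^2+l(y^{2s}-1)&\text{if }2l>\mu+1.\end{cases}
\]
For small $y\ne0$, the polynomial $G(\cdot,y)$ has $k$ distinct non-zero real roots, and $\mu$ of them satisfy $yu=1+O(y^s)$. Let $Q$ be monic of degree $s-1$, with distinct small positive roots, and put
\[
f(x,y)=Q(y)\,G(xQ(y),y).
\]
This polynomial has degree $d=(k+1)s+\mu-1$, with $f_d=y^{d-k}\prod_l(x^2+ly^2)$ and $P=y^\mu Q^{k+1}$.

The lines $L_c$ with $Q(c)=0$ are full by (F3). If $\mu=1$, the line $L_0$ is trivially full. If $\mu\ge2$, then between the $\mu$ arcs of $f^{-1}(0)$ on which $xyQ(y)=1+O(y^s)$ we have $f=O(|y|^{s\mu}|x|^{k-\mu})=O(|y|^{\mu(s+1)-k})$. So $L_0$ is full by (F1). Lemma \ref{l:full} gives $|\cL_f|=1$ and
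\[
\ind_\ity f=d+3-k-2B,\qquad\text{where } B=\Bigl\lceil\frac{d+1}{k+1}\Bigr\rceil .
\]

Now let $d\ge3$ be given. Choose $k$ even and $B$ so that $\{k+1,2B\}=\{j,j+1\}$. Then $(k+1)(B-1)<d+1\le(k+1)B$. Define $s$ and $\mu$ by dividing $d+1$ by $k+1$. If \eqref{eq:mu} holds, we obtain the index $d+3-2j$.

Since $k\le2B$, condition \eqref{eq:mu} fails only if $\mu=2$ and $k=2B$, that is, if $j$ is even and $d=\binom j2$. For $j=4$ this is $d=6$, treated above. For $j=6$ it is $d=15$, and $(k,s,\mu)=(4,3,1)$ gives the index $6=I(15)$. For $j\ge8$ we have $d\le\frac12j^2-4$, which is the remaining range.

\subsection{Polynomials of index $d+4-2j$}
Let $\binom j2\le d\le\frac12j^2-4$, so that $j\ge8$. By Case 2 of Section \ref{s:one}, we need an odd $k$ and channels tangent to $L^\ity$. Put $w=\lfloor j/2\rfloor\ge4$ and $k=2j-2w-1=2w\pm1$. Then $(k+1)w=\lfloor j^2/2\rfloor=\binom j2+w$, so we may write
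\[
d=(k+1)w-2-q-\epsilon,\qquad q=2a\ge2,\qquad\epsilon\in\{0,1\},\qquad q+\epsilon\le w-2 .
\]
Set
\[
t=k-q,\qquad r=w-2-\epsilon\ge2,\qquad\delta=qw-at,\qquad e=at-\delta-r .
\]
As $\delta=a(q\mp1)$, either $\delta=a=1$, or $\delta\ge3$ and $\delta>a$. Also
\[
e=q(t-w)-r\ge q(w-1-q)-(w-2)\ge0 .
\]
If $e=0$, then $\epsilon=0$ and $k=2w-1$, and hence $\delta\ge3$.

We shall construct a polynomial $G(v,y)$ of degree $k=t+q$ in $v$. Of its roots, $t$ come from a polynomial $\re[c(W+i)^t]$, which has $t$ simple real roots whenever $\re c\ne0$. The other $q$ come from a polynomial $N$ whose roots are real at prescribed values of $y$, and non-real for large $|y|$.

\medskip\noindent\textbf{Step 1: the first $t$ roots.}
We choose a real polynomial $Q$ of degree $r$ with simple non-zero real roots, and a complex polynomial $\Lambda$ of degree $\delta$ which does not vanish at the roots of $yQ$. We require that $\Omega:=Q\Lambda\,(1+iy^a)^{-t}$ satisfy, for some complex $c\ne0$:
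\begin{itemize}
\item[(i)] if $\epsilon=1$, then $Q=1-b_1y^2+O(y^3)$ and $\Omega=c(1+b_2y^2+O(y^3))$ as $y\to0$, with $b_1,b_2>0$;
\item[(ii)] if $e=0$, then $\Omega=c(1+y^{-2}+O(y^{-3}))$ as $|y|\to\ity$.
\end{itemize}
These two cases are exclusive. Condition (ii) only prescribes the three top coefficients of $\Lambda$, and leaves the constant term free. For (i), take $\Lambda=1+ity$ if $\delta=1$, and $\Lambda=1+ity^a+y^2+y^\delta$ otherwise. Then $\Lambda(1+iy^a)^{-t}=1+by^2+O(y^3)$ with $b\in\{\binom t2,\binom t2+1,1\}$. It suffices to take $Q$ with $Q(0)=1$, $Q'(0)=0$ and very large roots.

After multiplying $\Lambda$ by a suitable generic complex constant, we may assume that
\[
N_0(y):=\re\bigl[\Lambda(y)(1-iy^a)^t\bigr]
\]
has degree $qw$, has a positive leading coefficient, and does not vanish at the roots of $yQ$. In case (i), the identity $QN_0=(1+y^{2a})^t\re\Omega$ shows that $N_0=N_0(0)(1+b_0y^2+O(y^3))$ with $b_0>b_1$. We then put $z(y)=1+b_0y^2/q$.

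\medskip\noindent\textbf{Step 2: the other $q$ roots.}
We construct real polynomials $\psi(y)$ of degree $w$ and $N(V,y)=\sum_{l=0}^qN_l(y)V^l$, with the given $N_0$ and with $N_q=1$, such that:
\begin{itemize}
\item[(N1)] in the variables $u=V+\psi(y)$ and $y$, of weights $w-1$ and $1$, the leading part of $N$ is $u^q+y^{q(w-1)}$; in particular $\deg N_l\le(q-l)w$;
\item[(N2)] at each root of $yQ$, the polynomial $N(\cdot,y)$ has $q$ simple non-zero real roots;
\item[(N3)] if $\epsilon=1$, then $N(V,y)\equiv z^qN(V/z,0)\pmod{y^3}$.
\end{itemize}
Choose $\psi=\psi_0y^w+\psi_1y^{w-1}$ with $\deg(N_0-\psi^q)\le qw-2$. Expand
\[
N_0-\psi^q-y^{q(w-1)}=\sum_{l<q}h_l(y)\psi^l,\qquad\deg h_l\le w-1,\quad\deg h_{q-1}\le w-2,
\]
and put
\[
N=u^q+y^{q(w-1)}+\sum_{l<q}h_l(y)u^l+\sum_{l=1}^{q-1}E_l(y)\,Vu^{l-1}.
\]
Then $N(0,y)=N_0$, and (N1) holds provided that $\deg E_l\le w-3$.

Let $M$ be large. If $\epsilon=0$, take $E_l=M^{q^2-l^2}$. If $\epsilon=1$, then $w\ge5$ and $u\equiv V\pmod{y^3}$. In that case take $E_l$ of degree at most $2$ such that $N_l\equiv M^{q^2-l^2}z^{q-l}\pmod{y^3}$, which gives (N3). In both cases, for fixed real $y$ and $1\le l\le q$, the quotient $N_l(y)/M^{q^2-l^2}$ has a positive limit as $M\to\ity$. The exponents $0,\,q^2-1,\,q^2-4,\dots,0$ of $M$ form a strictly concave sequence. By the Newton polygon, (N2) holds for large $M$.

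\medskip\noindent\textbf{Step 3: the polynomial.}
Let $\xi=y^a-1/v$. For $l\ge1$, let $\tilde N_l(y,\xi)$ be obtained from $N_l$ by replacing each monomial $y^n$ with $y^{n-ag}\xi^g$, where $g=\min\{t,\lfloor n/a\rfloor\}$. Writing $g_l=\deg_\xi\tilde N_l$, we have
\begin{equation}\label{eq:degs}
g_l\le t,\qquad ag_l\le(q-1)w,\qquad\deg_y\tilde N_l\le\max\{a-1,\delta-w\}.
\end{equation}
For small $\eta>0$ define the polynomials
\[
G(v,y)=v^t\Bigl(\re\bigl[\Lambda(y)(1-i\xi)^t\bigr]+\sum_{l=1}^q\eta^l\bigl(v^l\tilde N_l(y,\xi)+yC_l\bigr)\Bigr),\qquad F=QG .
\]
If $\epsilon=0$, we take $C_l=0$.

If $\epsilon=1$, let $\partial=\partial_y+\partial_v$ for $a=1$, and $\partial=\partial_y$ for $a>1$. Since $N_l'(0)=0$ by (N3), the restriction of $\partial(v^{t+l}\tilde N_l)$ to $\{y=0\}$ is a combination of the powers $v^{t+n}$ with $-g_l\le n\le l-1$. On this line $\xi=-1/v$. We may therefore choose $C_l$, a real linear combination of $1,\xi,\dots,\xi^{g_l},v,\dots,v^{l-1}$, such that $\partial(v^{t+l}\tilde N_l+yv^tC_l)=0$ on $\{y=0\}$.

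Let $W=(1+y^{2a})v-y^a$, so that $v(1-i\xi)(1+iy^a)=W+i$. As $\eta\to0$, we have, coefficientwise,
\begin{equation}\label{eq:limits}
F(v,y)\to\re\bigl[\Omega(y)(W+i)^t\bigr],\qquad\eta^tF(V/\eta,y)\to Q(y)V^tN(V,y).
\end{equation}
We fix a small $\eta$, then a generic $u_0\in\bR$, and set
\[
f(x,y)=F(v,y),\qquad\text{where}\quad\eta v+\psi(y)=u=xy^\epsilon Q(y)+u_0 .
\]

As polynomials in $(x,y)$, $u$ has degree $w-1$, and $v$ has degree $w$ with leading form proportional to $y^w$. By \eqref{eq:degs} and (N1), the degree of $G-v^tN(\eta v,y)$ is at most $kw-w+1$. This is less than the degree $kw-q$ of $v^tN(\eta v,y)$. Hence $\deg f=r+kw-q=d$, and $f_d$ is proportional to $y^{d-q}(c'x^q+y^q)$ with $c'>0$. Moreover $P$ is proportional to $y^{\epsilon k}Q^{k+1}$, and $n(L^\ity)=t$.

\medskip\noindent\textbf{Step 4: all the lines are full.}

\emph{The lines $L_c$ with $Q(c)=0$.} Divide \eqref{eq:limits} by $Q$. At $y=c$ the first limit has $t$ simple real roots, because $N_0(c)\ne0$. The second has $q$ simple non-zero real roots, by (N2). So $G(\cdot,c)$ has $k$ simple real roots, and (F3) applies.

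\emph{The line $L_0$, if $\epsilon=1$.} By (i) and (N3), both limits in \eqref{eq:limits} have the form $(1+by^2)h(Z)+O(y^3)$ with $b>0$ and $h$ real-rooted. For the first, $Z=W$ and $b=b_2$. For the second, $Z=V/z$ and $b=kb_0/q-b_1$. Between two consecutive distinct roots, $h$ has a critical point with $hh''<0$, which is a non-degenerate saddle of the limit. There are $t-1$ such points for the first limit and $q$ for the second.

Hence $F(\cdot,0)$ has $k-1$ real critical points at which $F_{vv}\ne0$ and $\det\operatorname{Hess}F<0$. On $\{y=0\}$ we have $\partial W=0$ and $\Omega'=Q'=0$, so $\partial F=0$ there by the choice of the $C_l$. These $k-1$ points are therefore saddles of $F$. Now substitute $x=\pm1/\tau$, $y=Z\tau$. The map $(Z,\tau)\mapsto(v,y)$ sends $\{\tau=0\}$ affinely onto $\{y=0\}$, and is a local diffeomorphism at $(Z,0)$ for $Z\ne0$. As $u_0$ is generic, (F2) applies.

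\emph{The line $L^\ity$.} Let $|y|\to\ity$ with $\xi$ bounded. Then $v=1/(y^a-\xi)$ is monotone in $\xi$, and $x$ is of order $y^2$. By \eqref{eq:degs}, $v^l\tilde N_l=O(|y|^{\max\{-1,\delta-5\}})$. Therefore
\[
f=y^{-e}\bigl(H(\xi)+O(1/y)\bigr),
\]
where $\deg H\le t$, and $H$ differs by $O(\eta)$ from a polynomial $\re[c''(1-i\xi)^t]$. The latter has degree $t$ because $\deg N_0=qw$. So $H$ has $t$ simple real roots, and (F1) applies if $e>0$.

If $e=0$, then $C_l=0$ and $\delta\ge3$. For bounded $W$, the quantity $\xi=(y^aW-1)/(y^a+W)$ is bounded, and (ii) gives
\[
f=(1+y^{-2})\re\bigl[c(W+i)^t\bigr]+O(y^{-3}).
\]
Here $\re c\ne0$, again because $\deg N_0=qw$. So (F2) applies with $Z=W$.

\smallskip
By Lemma \ref{l:full}, $f$ has finitely many critical points, $|\cL_f|=1$, and
\[
\ind_\ity f=1+r(k-1)+\epsilon(k-2)+(t-2)=d+3-k-2w=d+4-2j .
\]
This completes the proof of Theorem \ref{t:one}. \qed

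\end{document}
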